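\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\Cdet}{\mathsf{C}_{\mathrm{det}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cop}{\mathrm{copy}}
\newcommand{\samp}{\mathsf{samp}}
\newcommand{\iid}{\mathsf{iid}}
\newcommand{\BorelStoch}{\mathsf{BorelStoch}}
\newcommand{\ase}[1]{=_{#1\text{-a.s.}}}
\newcommand{\cons}{\mathbin{::}}
\newcommand{\prog}[2]{\bigl[\,#1\bigm|#2\,\bigr]}
\newcommand{\smalltitle}[1]{\par\bigskip\noindent\textbf{#1}\ }

\begin{document}

\title[A Short Proof of de Finetti's Theorem]{A Short Proof of de Finetti's Theorem in Categorical Probability}
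\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the de Finetti Theorem of Fritz, Gonda and Perrone for Markov categories, under their hypotheses and for morphisms with arbitrary domain.
It rests on one lemma: a rule for predicting a new term of an exchangeable sequence stays correct in the presence of any covariate.
The lemma is proved directly from the axioms by conditioning twice.
It also shows that the de Finetti measure is unique, which their paper left open.
\end{abstract}

\maketitle

\section{Introduction}

According to de Finetti's Theorem, an infinite random sequence whose law is invariant under finite permutations can be generated by choosing a distribution at random and then sampling from it independently.
Fritz, Gonda and Perrone \cite[Theorem~4.4]{FGP} proved this in every Markov category that has conditionals, is a.s.-compatibly representable, and has countable Kolmogorov powers.
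In this paper, we give a simpler proof of their theorem, and show that the same hypotheses force the mixing measure to be unique.

\smalltitle{Context of the theorem.}
The classical result is due to de Finetti \cite{deFinetti}, with an extension to general spaces by Hewitt and Savage \cite{HS}.
Its usual proofs use martingales, ergodic theory or an $L^2$ computation \cite{Aldous,Kal05}.
None of these tools is available in a Markov category \cite{CJ,Fritz}, where one can only compose, copy and discard.
A proof at this level of generality has to consist of equations between such composites.

\smalltitle{Existing proofs and variants.}
The proof in \cite{FGP} studies the conditional of the first term given all the others, and its main task is to show that this conditional is almost surely shift invariant.
To do so, it takes a Bayesian inverse of the shift and proves a lemma on invariant observables of dynamical systems.
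That lemma uses an extension of \cite[Lemma~5.5]{FR}, which in turn needs the fact that conditionals imply the causality axiom \cite[Proposition~11.34]{Fritz}.
This settles the case of states.
General domains are then reached by transferring the three hypotheses to a parametric Markov category.

The later treatments known to us change the hypotheses.
Chen, Fritz, Gonda, Klingler and Lorenzin \cite{CFGKL} follow the same route with a Cauchy--Schwarz axiom in place of representability, and they also allow covariates.
Fritz, Gonda, Lorenzin, Perrone and Shah Mohammed \cite{FGLPS26} postulate an empirical sampling morphism whose iteration reproduces every exchangeable distribution.
Moss and Perrone \cite[Section~8.2]{MP} take existence from \cite{FGP} and obtain uniqueness from an additional assumption called observationality.
A different categorical formulation, for binary sequences, is due to Jacobs and Staton \cite{JS}.

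\smalltitle{The present proof.}
We call a morphism a \emph{predictor} of a random sequence if using it to put a new term in front of the sequence leaves the law unchanged.
Lemma~\ref{lem:covariate} says that a predictor of an exchangeable sequence also preserves the joint law with any covariate.
Taking the first $n$ terms as covariate gives the existence of the de Finetti measure.
Taking the random distribution itself as covariate gives its uniqueness.

The proof uses no Bayesian inverses, almost surely deterministic morphisms, causality or parametric categories, and it does not pass through a comparison of permutation invariant and shift invariant observables.
It is contained in Section~\ref{sec:proof} and relies only on the definitions and their immediate consequences in Section~\ref{sec:markov}.
Table~\ref{tab:comparison} compares it with the original.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.25}
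\begin{tabular}{p{0.22\textwidth}p{0.40\textwidth}p{0.26\textwidth}}
\hline
Step & In \cite{FGP} & Here \\
\hline
Dropping a term & Lemma 5.1 & Lemma~\ref{lem:predictor} \\
Central argument & Lemma 5.2, Proposition 4.5 and Lemma 5.3, using \cite[Lemma~5.5]{FR} and hence causality & Lemma~\ref{lem:covariate} \\
Induction & Lemma 5.4 & iterate Lemma~\ref{lem:covariate} \\
General domain & Lemma 5.5 and two lemmas of \cite{FGPR} & no further step \\
Uniqueness & left open in Remark 4.6 & apply Lemma~\ref{lem:covariate} \\
\hline
\end{tabular}
\medskip
\caption{What the two proofs depend on.}
\label{tab:comparison}
\end{table}

Several ingredients are borrowed, and we prove them again where they are needed.
From \cite{FGP} come the predictor (called the tail conditional there), the identity that we prove by induction, the formula for the mixing measure, and the device of passing permutation invariance from a morphism to its deterministic counterpart.
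The comparison of finite marginals in Lemma~\ref{lem:predictor} goes back to \cite{FR}.
For ordinary random variables, the content of Lemma~\ref{lem:covariate} and its use for de Finetti's Theorem are classical; see \cite[Section~3]{Aldous} and \cite[Section~1.1]{Kal05}.
Our contribution is its short derivation from the three axioms, and the resulting uniqueness.
The second conditioning in that derivation is akin to the proof that conditionals imply positivity \cite[Lemma~11.24]{Fritz}.

\smalltitle{Outlook.}
The existence proof uses the compatibility of representability with almost sure equality at a single point.
We do not know whether plain representability would suffice.
One may also ask whether the same method gives the Aldous--Hoover Theorem of \cite{CFGKL} under the present hypotheses.

\section{Measure-Theoretic Version of the Argument}
\label{sec:classical}

For a standard Borel space $X$, let $PX$ be the standard Borel space of probability measures on $X$.
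The concrete statement to keep in mind is the following.

\begin{theorem}[de Finetti's Theorem for kernels]\label{thm:classical}
Let $A$ and $X$ be standard Borel spaces.
A Markov kernel $p$ from $A$ to $X^\N$ is invariant under finite permutations of the coordinates if and only if some Markov kernel $\mu$ from $A$ to $PX$ satisfies
\begin{equation}\label{eq:classical}
	p(S_1\times\dots\times S_n\times X\times\cdots\mid a)
	=\int_{PX}\theta(S_1)\cdots\theta(S_n)\,\mu(d\theta\mid a)
\end{equation}
for all $a\in A$, all $n$, and all measurable $S_1,\dots,S_n\subseteq X$.
The kernel $\mu$ is unique.
\end{theorem}

As a guide to Section~\ref{sec:proof}, here is an informal outline with $a$ fixed.
Let $\xi=(\xi_1,\xi_2,\dots)$ be exchangeable, and put $\xi'=(\xi_2,\xi_3,\dots)$.
Call a random variable $w$ a covariate if finite permutations of $\xi$ preserve the law of $(w,\xi)$.
In that case $(w,\xi')$ has the same law as $(w,\xi)$, because their finite marginals agree.

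The claim is that, once $\xi'$ is known, a covariate tells us nothing more about $\xi_1$.
This is clear when $w$ is a function of $\xi$, since by the equality of laws it is then a function of $\xi'$ too.
A general $w$ can be replaced by its conditional law given $\xi$.
This is a function of $\xi$, it is again a covariate, and sampling from it restores the law of $(w,\xi)$.
So the special case implies the general one.

\section{Markov Categories}
\label{sec:markov}

This section fixes notation for standard material \cite{CJ,Fritz,FR,FGPR}.

\begin{definition}[Markov category]
A \emph{Markov category} is a symmetric monoidal category $\cC$ with terminal unit $I$, in which each object $X$ carries a commutative comonoid structure, with comultiplication $\cop_X\colon X\to X\otimes X$, compatibly with $\otimes$.
A morphism $h\colon X\to Y$ is \emph{deterministic} if $\cop_Y\circ h=(h\otimes h)\circ\cop_X$.
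\end{definition}

The deterministic morphisms form a subcategory $\Cdet$, in which $\otimes$ is the categorical product.

We write string diagrams on one line by naming their wires, as in the internal language of \cite{Stein}.
A bracket $\prog{\text{outputs}}{\text{clauses}}$ denotes a morphism.
Each clause $v\sim f(u)$ feeds a copy of the existing wires $u$ into $f$ and names the result $v$.
At the end, the listed outputs are returned and all other wires are discarded.
Unless we say otherwise, the input wire is called $a$, has type $A$, and is written as a subscript when used as an argument.
For example, given $p\colon A\to Y$ and $f\colon A\otimes Y\to W$,
\[
	\prog{w,y}{y\sim p_a,\ w\sim f_a(y)}
	=(f\otimes\id_Y)\circ\bigl(\id_A\otimes(\cop_Y\circ p)\bigr)\circ\cop_A .
\]
The expression $x_1,\dots,x_n\sim f(u)$ abbreviates $n$ separate clauses.
In this notation, the axioms of a Markov category give the following rules.
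\begin{itemize}
	\item Clauses that do not use each other's results can be interchanged, and a clause whose result is unused can be dropped.
	\item A clause whose morphism is itself given by a bracket can be expanded into the clauses of that bracket, and conversely.
	\item If $h$ is deterministic, a clause $v\sim h(u)$ can be removed by writing $h(u)$ for every occurrence of $v$. It does not matter whether $h$ is evaluated once or separately for each occurrence.
\end{itemize}

\subsection{Conditionals}

\begin{definition}[conditionals]
The category $\cC$ \emph{has conditionals} if for each $r\colon A\to W\otimes Y$, with marginal $p\colon A\to Y$, there is $b\colon A\otimes Y\to W$ such that
\begin{equation}\label{eq:conditional}
	r=\prog{w,y}{y\sim p_a,\ w\sim b_a(y)} .
\end{equation}
We call $b$ a \emph{conditional} of $W$ given $Y$.
\end{definition}

\begin{definition}[a.s.-equality]
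For $m\colon A\to Z$ and $f,g\colon Z\to W$, the notation $f\ase{m}g$ means that
$\prog{w,z}{z\sim m_a,\ w\sim f(z)}=\prog{w,z}{z\sim m_a,\ w\sim g(z)}$.
\end{definition}

\subsection{Representability}

\begin{definition}[a.s.-compatible representability]
The category $\cC$ is \emph{representable} if for each object $W$ there is a morphism $\samp\colon PW\to W$ such that every $f\colon Z\to W$ equals $\samp\circ f^\sharp$ for a unique deterministic $f^\sharp\colon Z\to PW$.
It is \emph{a.s.-compatibly representable} if, in addition, $f\ase{m}g$ always implies $f^\sharp\ase{m}g^\sharp$.
\end{definition}

By the uniqueness of $f^\sharp$, every deterministic $h$ of the appropriate type satisfies
\begin{equation}\label{eq:sharp}
	(f\circ h)^\sharp=f^\sharp\circ h,
	\qquad
	(\samp\circ h)^\sharp=h .
\end{equation}
We use a.s.-compatibility in the following form, for $p\colon A\to Y$ and $f,g\colon A\otimes Y\to W$:
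\begin{equation}\label{eq:lift}
\begin{gathered}
	\prog{w,y}{y\sim p_a,\ w\sim f_a(y)}=\prog{w,y}{y\sim p_a,\ w\sim g_a(y)}\\
	\Longrightarrow\qquad
	\prog{f^\sharp_a(y),y}{y\sim p_a}=\prog{g^\sharp_a(y),y}{y\sim p_a}.
\end{gathered}
\end{equation}
To see this, put $m=\prog{a,y}{y\sim p_a}$.
Adding a copy of the input $a$ to the outputs turns the first line into $f\ase{m}g$.
Discarding that copy from $f^\sharp\ase{m}g^\sharp$ gives the second line.

\subsection{Infinite Products}

Let $\N=\{1,2,\dots\}$, and write $X^n$ for the $n$-fold tensor power of $X$.
Every finite subset of $\N$ lies in an initial segment, so the usual definition can be stated as follows.

\begin{definition}[Kolmogorov power]
A \emph{countable Kolmogorov power} of $X$ is an object $X^\N$ with deterministic morphisms $\pi_n\colon X^\N\to X^n$ such that, for every object $W$, the morphisms $\id_W\otimes\pi_n$ exhibit $W\otimes X^\N$ as the limit of the objects $W\otimes X^n$ along the maps that discard the last factor.
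\end{definition}

Thus a morphism into $W\otimes X^\N$ is determined by its \emph{finite marginals}.
Using this twice shows that the $\pi_n\otimes\pi_n$ are jointly monic, so a morphism into $X^\N$ is deterministic as soon as its finite marginals are.
Hence $X^\N$ is the countable power of $X$ in $\Cdet$ \cite[Section~4]{FR}, and rearrangements of coordinates can be defined and compared just as for sets.
We need the deterministic isomorphism
\[
	X\otimes X^\N\cong X^\N,\qquad (x,y)\mapsto x\cons y\coloneqq(x,y_1,y_2,\dots),
\]
and, for each injection $i\colon\N\to\N$, the deterministic morphism $X^i\colon X^\N\to X^\N$ given by $y\mapsto(y_{i(1)},y_{i(2)},\dots)$.
For a permutation $\sigma$, the morphism $X^\sigma$ is invertible, and we abbreviate $X^\sigma(y)$ to $\sigma y$.

If $\cC$ is also representable, we define $\iid\colon PX\to X^\N$ by its finite marginals,
\[
	\pi_n\circ\iid=\prog{x_1,\dots,x_n}{x_1,\dots,x_n\sim\samp(\theta)},
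\]
where $\theta$ names the input.
It satisfies
\begin{equation}\label{eq:iid}
	X^\sigma\circ\iid\;=\;\iid\;=\;\prog{x\cons y}{y\sim\iid(\theta),\ x\sim\samp(\theta)} .
\end{equation}
Indeed, once unused clauses are dropped, the $n$-th marginal of each of the three morphisms consists of $n$ separate samples from $\theta$.

\section{De Finetti's Theorem with Uniqueness for Markov Categories}
\label{sec:statement}

\begin{definition}[exchangeability]
A morphism $r\colon A\to W\otimes X^\N$ is \emph{exchangeable} if $(\id_W\otimes X^\sigma)\circ r=r$ for every finite permutation $\sigma$, that is, every permutation of $\N$ moving only finitely many elements.
We call $W$ the \emph{covariate}.
The case $W=I$ defines exchangeability of morphisms $A\to X^\N$.
\end{definition}

Discarding the covariate of an exchangeable $r$ gives an exchangeable morphism $A\to X^\N$, which we call the \emph{sequence marginal} of $r$.

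\begin{assumption}\label{ass:main}
From now on, $\cC$ is an a.s.-compatibly representable Markov category with conditionals and countable Kolmogorov powers.
\end{assumption}

These are exactly the hypotheses of \cite[Assumption~4.2]{FGP}.

\begin{example}
The assumption holds in the category $\BorelStoch$ of standard Borel spaces and Markov kernels.
See \cite[Section~3]{FGPR} for representability, \cite[Theorem~1.25]{Kal17} for conditionals, and \cite[Example~3.6]{FR} for Kolmogorov powers.
\end{example}

\begin{theorem}[synthetic de Finetti's Theorem]\label{thm:main}
Under Assumption~\ref{ass:main}, a morphism $p\colon A\to X^\N$ is exchangeable if and only if
\begin{equation}\label{eq:main}
	p=\iid\circ\mu
\end{equation}
for some $\mu\colon A\to PX$.
Moreover, such a $\mu$ is unique.
\end{theorem}

The first assertion is \cite[Theorem~4.4]{FGP}.
In $\BorelStoch$ we have $\samp(S\mid\theta)=\theta(S)$, so evaluating \eqref{eq:main} on cylinder sets gives \eqref{eq:classical}, and Theorem~\ref{thm:classical} follows.

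\begin{remark}
The second assertion answers the question left open in \cite[Remark~4.6]{FGP}, and to our knowledge it is new under these hypotheses.
It says that $\iid$ is monic, or equivalently that the finite repeated sampling maps $\pi_n\circ\iid$ are jointly monic.
This is the observationality condition of \cite{MP}, which is therefore automatic here.
Conversely, observationality implies a.s.-compatibility \cite[Appendix~A]{FGLPS23}.
So the two conditions are equivalent for representable Markov categories with conditionals and countable Kolmogorov powers.
\end{remark}

\section{Equational Proof of de Finetti's Theorem}
\label{sec:proof}

We first show that predictors exist, then that they may ignore the covariate, and finally deduce the theorem.

A \emph{predictor} of $r\colon A\to W\otimes X^\N$ is a morphism $c\colon A\otimes W\otimes X^\N\to X$ such that
\begin{equation}\label{eq:predictor}
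	r=\prog{w,\ x\cons y}{(w,y)\sim r_a,\ x\sim c_a(w,y)} .
\end{equation}
In particular, a predictor of $p\colon A\to X^\N$ is a morphism $k\colon A\otimes X^\N\to X$ with $p=\prog{x\cons y}{y\sim p_a,\ x\sim k_a(y)}$.

\begin{lemma}[predictors exist]\label{lem:predictor}
Every exchangeable $r\colon A\to W\otimes X^\N$ has a predictor.
\end{lemma}

In the notation of Section~\ref{sec:classical}, it is the conditional law of $\xi_1$ given $(w,\xi')$.

\begin{proof}
Let $s(j)=j+1$.
The cycle $\sigma=(1\ 2\ \cdots\ n{+}1)$ agrees with $s$ on $\{1,\dots,n\}$, so $\pi_n\circ X^s=\pi_n\circ X^\sigma$.
By exchangeability, $(\id_W\otimes X^s)\circ r$ and $r$ therefore have the same finite marginals, and so they are equal.
In other words, if we regard $r$ as a morphism into $W\otimes X\otimes X^\N$, then discarding the middle factor leaves $r$.
A conditional of the middle factor given the other two thus satisfies \eqref{eq:predictor}.
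\end{proof}

\begin{lemma}[predictors may ignore covariates]\label{lem:covariate}
Let $r\colon A\to W\otimes X^\N$ be exchangeable, and let $k$ be any predictor of its sequence marginal $p$.
Then
\begin{equation}\label{eq:covariate}
	r=\prog{w,\ x\cons y}{(w,y)\sim r_a,\ x\sim k_a(y)} .
\end{equation}
\end{lemma}

In $\BorelStoch$, this says that $w$ and $\xi_1$ are conditionally independent given $\xi'$.

\begin{proof}
Choose a conditional $b$ of $W$ given $X^\N$ as in \eqref{eq:conditional}, and put
\[
	q\coloneqq\prog{b^\sharp_a(y),\ y}{y\sim p_a}\colon A\to PW\otimes X^\N,
\]
so that $r=(\samp\otimes\id)\circ q$.
For a finite permutation $\sigma$, exchangeability of $r$ and of $p$ give, respectively,
\[
	\prog{w,\ \sigma y}{y\sim p_a,\ w\sim b_a(y)}
	\;=\;r\;=\;
	\prog{w,\ \sigma y}{y\sim p_a,\ w\sim b_a(\sigma y)} .
\]
Cancel the isomorphism $X^\sigma$ from the second output, apply \eqref{eq:lift} and \eqref{eq:sharp}, and put $X^\sigma$ back.
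The result is
\[
	\prog{b^\sharp_a(y),\ \sigma y}{y\sim p_a}
	=\prog{b^\sharp_a(\sigma y),\ \sigma y}{y\sim p_a} .
\]
The right-hand side is $q$ because $X^\sigma\circ p=p$.
Hence $q$ is exchangeable.

By Lemma~\ref{lem:predictor}, $q$ has a predictor $c$.
Since $b^\sharp$ is deterministic, equation~\eqref{eq:predictor} for $q$ reads
\begin{equation}\label{eq:second}
	q=\prog{b^\sharp_a(y),\ x\cons y}{y\sim p_a,\ x\sim c_a(b^\sharp_a(y),y)} .
\end{equation}
Discarding the first output of \eqref{eq:second} leaves $p$.
Therefore
\[
	\prog{x,y}{y\sim p_a,\ x\sim c_a(b^\sharp_a(y),y)}
	=\prog{x,y}{y\sim p_a,\ x\sim k_a(y)},
\]
as both sides become $p$ under the isomorphism $(x,y)\mapsto x\cons y$.
Substituting this into \eqref{eq:second} and applying $\samp$ to the first output, we get
\[
	r=\prog{w,\ x\cons y}{y\sim p_a,\ w\sim b_a(y),\ x\sim k_a(y)} .
\]
By \eqref{eq:conditional}, this is \eqref{eq:covariate}.
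\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every morphism $\iid\circ\mu$ is exchangeable by \eqref{eq:iid}.
Conversely, let $p$ be exchangeable.
Choose a predictor $k$ of $p$ by Lemma~\ref{lem:predictor}, and put
\[
	\mu\coloneqq\prog{k^\sharp_a(y)}{y\sim p_a} .
\]

\emph{Existence.}
We show by induction on $n$ that
\begin{equation}\label{eq:induction}
	p=\prog{x_1\cons\cdots\cons x_n\cons y}{y\sim p_a,\ x_1,\dots,x_n\sim k_a(y)} .
\end{equation}
For $n=0$ there is nothing to prove.
Suppose that \eqref{eq:induction} holds for $n$, and consider
\[
	r_n\coloneqq\prog{(x_1,\dots,x_n),\ y}{y\sim p_a,\ x_1,\dots,x_n\sim k_a(y)},
\]
which has covariate $X^n$ and sequence marginal $p$.
By \eqref{eq:induction}, $r_n$ corresponds to $p$ under the isomorphism $X^n\otimes X^\N\cong X^\N$.
It is thus exchangeable, because $p$ is invariant under the finite permutations fixing $1,\dots,n$.
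Under the same isomorphism, Lemma~\ref{lem:covariate} for $r_n$ is exactly \eqref{eq:induction} for $n+1$.

Now apply $\pi_n$ to \eqref{eq:induction}.
Since $k=\samp\circ k^\sharp$ with $k^\sharp$ deterministic, we obtain
\[
	\pi_n\circ p
	=\prog{x_1,\dots,x_n}{\theta\sim\mu_a,\ x_1,\dots,x_n\sim\samp(\theta)}
	=\pi_n\circ\iid\circ\mu
\]
for every $n$.
Hence $p=\iid\circ\mu$.

\emph{Uniqueness.}
Suppose that $p=\iid\circ\nu$, and let $r\coloneqq\prog{\theta,y}{\theta\sim\nu_a,\ y\sim\iid(\theta)}$.
This has covariate $PX$ and sequence marginal $p$, and it is exchangeable by the first equation of \eqref{eq:iid}.
The second equation of \eqref{eq:iid} and Lemma~\ref{lem:covariate} give, respectively,
\begin{align*}
	r&=\prog{\theta,\ x\cons y}{(\theta,y)\sim r_a,\ x\sim\samp(\theta)},\\
	r&=\prog{\theta,\ x\cons y}{(\theta,y)\sim r_a,\ x\sim k_a(y)} .
\end{align*}
With the outputs rearranged as $x,(\theta,y)$, the equality of the right-hand sides is the premise of \eqref{eq:lift} for $Y=PX\otimes X^\N$.
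By \eqref{eq:sharp}, the deterministic counterparts of $\samp(\theta)$ and $k_a(y)$ are $\theta$ and $k^\sharp_a(y)$.
Keeping only the first output in the conclusion of \eqref{eq:lift}, we find
\[
	\nu=\prog{\theta}{(\theta,y)\sim r_a}
	=\prog{k^\sharp_a(y)}{(\theta,y)\sim r_a}=\mu . \qedhere
\]
\end{proof}

\end{document}
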